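\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{A Short Analysis of the Near-Critical\\ Bohman--Frieze Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bohman--Frieze process is a variant of the Erd\H{o}s--R\'enyi process that favors edges between isolated vertices. Kang, Perkins and Spencer stated that at time $t_c+\eps$, just after its phase transition, the second-largest component has size $\Theta(\eps^{-2}\log n)$ and only the giant has more than one cycle. This rests on their formula $k^{-3/2}e^{-\Theta(\eps^2)k}$ for the order of the fraction of vertices in components of size $k$. Their proof of the formula has an error, and Riordan and Warnke later established it by a long argument with branching processes.

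We give short, self-contained proofs of these results and of their subcritical counterpart. The formula follows directly from the differential equations of the process, by Lagrange inversion along characteristics, one Gronwall estimate and Laplace's method. Kang and Riordan recently asked for a proof of this kind.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} discovered that a graph on $n$ vertices, grown by adding uniformly random edges, acquires a giant component after about $n/2$ steps. The components on either side of this transition can be understood by counting \cite{Bol,ER}. There is an exact formula for the expected number of tree components of each size, Stirling's formula gives its asymptotics, and the first and second moment methods do the rest.

In an Achlioptas process two random edges are offered at each step, and a rule selects one. Bohman and Frieze \cite{BF} showed that a rule can postpone the giant component. The process now named after them takes the first edge when both of its ends are isolated, and the second edge in all other cases. Its critical time was identified by Spencer and Wormald \cite{SW} and by Bohman and Kravitz \cite{BK}, and the initial growth of its giant by Janson and Spencer \cite{JS}. In place of an exact formula, one has an infinite system of differential equations for the limiting fractions $x_k(t)$ of vertices in components of size $k$.

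Kang, Perkins and Spencer \cite{KPS} stated three theorems, on the barely subcritical graph, the barely supercritical graph, and the asymptotics of $x_k(t)$. Their lower bounds on component sizes depend on the third theorem, whose proof turned out to contain an error \cite{KPSE}. Drmota, Kang and Panagiotou \cite{DKP} obtained partial results by PDE methods. Riordan and Warnke \cite[Theorem 2.9]{RW} then proved the asymptotics for all bounded-size rules. They combine a two-round exposure of the process, PDE theory and couplings with two-type branching processes, which are analyzed by a two-dimensional saddle point method in a separate paper with Janson \cite{JRW}. Taking that theorem as input, Kang and Riordan \cite{KR} found the size of the second-largest component by counting trees. In their Remark 2 they ask whether the input has a simpler proof that uses only the differential equations.

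In this paper we give such a proof and deduce the other two theorems from it. As in \cite{KPS}, we follow the characteristics of a PDE for $\sum_k x_k(t)z^k$. We start them on the unit circle shortly before the critical time, and show that all but one have left the closed unit disk by the critical time (Lemma \ref{lem:out}). Lagrange inversion then expresses $x_k(t)$ as an integral with a single non-degenerate saddle point. We never have to solve for the characteristics, locate the singularities of the generating function, or construct a branching process. This argument is the new part of the paper. It occupies Section \ref{sec:ode}, which can be read right after Section \ref{sec:results}.

The passage to the random graph is a pared-down version of the counting method of Kang and Riordan, including their use of the component-size gap of Bollob\'as \cite{Bol}. We count vertex sets, so that components with cycles need no separate count, and we only need sets of size $O(\log^2 n)$, so that crude error bounds suffice. Our arguments about cycles follow \cite{KPS}. No earlier result on the Bohman--Frieze process is assumed. Like \cite{KPS}, we treat one rule and keep $\eps$ fixed as $n\to\infty$; the papers \cite{KR,RW} also allow $\eps=\eps(n)\to0$.

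\section{Preliminaries}

We use the same version of the process as \cite{KPS}: the two edges offered at a step are independent and uniform among the current non-edges.

\paragraph{Notation.}
Let $G(t)$ be the graph after $\lfloor tn/2\rfloor$ steps, and put $t_j=2j/n$. Let $C_i(t)$ be the $i$th largest component of $G(t)$, let $N_k(t)$ be the number of components of size $k$, and let $X_k(t)=kN_k(t)$. A component is \emph{simple} if it is a tree or unicyclic, and \emph{complex} otherwise. We write `whp' for `with probability tending to $1$ as $n\to\infty$', and $O_p(1)$ for a term bounded in probability. Put
\[
 L=\lceil\log^2 n\rceil,\qquad \eta=n^{-1/8}.
\]
A component is \emph{small} if it has fewer than $L$ vertices, and \emph{large} otherwise.

Given the first $j$ steps, a non-edge $e$ is added next with probability
\begin{equation}\label{eq:edge}
 \frac{1-q_j+\one_e}{M_j},\qquad\text{where}\quad M_j=\binom n2-j,\quad q_j=\frac1{M_j}\binom{X_1(t_j)}2,
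\end{equation}
and $\one_e$ indicates that both ends of $e$ are isolated.

\paragraph{The Differential Equation Method.}
Write $a=x_1^2$ and $b=1-x_1^2$. The functions $x_k(t)$ of \cite{KPS,SW} are defined by $x_k(0)=\one_{k=1}$ and
\begin{equation}\label{eq:ode}
 x_k'=\frac k2\,b\sum_{j=1}^{k-1}x_jx_{k-j}-kb\,x_k+a\,(\one_{k=2}-\one_{k=1}).
\end{equation}
The first equation is $x_1'=\phi(x_1)$ with $\phi(y)=-y-y^2+y^3$. So $x_1$ is analytic and decreasing, $0<x_1(t)\le e^{-t}$, and $b$ is increasing with $b(t)\ge1-e^{-2t}$. Each later equation is linear in $x_k$ with a non-negative source, so $x_k\ge0$.

For fixed $T$ and large $n$ we have the standard estimate
\begin{equation}\label{eq:conc}
 \Pr\Big[\,|X_1(t_j)/n-x_1(t_j)|>\eta^2\text{ for some }t_j\le T\,\Big]\le e^{-n^{1/3}}.
\end{equation}
Indeed, $X_1$ changes by at most $2$ per step, with conditional mean $2\phi(X_1/n)+O(1/n)$ by \eqref{eq:edge}. By Azuma's inequality its martingale part stays below $n^{0.7}$ in absolute value, except with probability $e^{-\Omega(n^{0.4})}$. The discrete Gronwall inequality then gives $X_1(t_j)/n-x_1(t_j)=O(n^{-0.3})$.

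\paragraph{Susceptibility.}
The susceptibility of $G(t)$ is $S(t)=\frac1n\sum_k kX_k(t)$. Its deterministic counterpart is the solution of
\begin{equation}\label{eq:s}
 s'=a+bs^2,\qquad s(0)=1.
\end{equation}
This solution blows up at a finite time, which we call $t_c$. Since $s\ge1$, we have $s'\le s^2$ and so $t_c\ge1$. From now on $T=t_c+1$.

\paragraph{Laplace's Method.}
We use the following form of a classical estimate (see \cite[Appendix B.6]{FS}).

\begin{lem}\label{lem:laplace}
Let $g,H:[-\pi,\pi]\to\mathbb C$ be smooth. Suppose that $H(0)=H'(0)=0$, that $\beta=H''(0)$ is real, and that $\Re H(\theta)\ge\alpha\theta^2$ for some $\alpha>0$. Then for $k\ge1$,
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}g(\theta)e^{-kH(\theta)}\,d\theta=\frac{g(0)}{\sqrt{2\pi\beta k}}+O(k^{-3/2}).
\]
The implied constant depends only on $\alpha$ and on a bound for $g$, $H$ and their first four derivatives.
\end{lem}

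\begin{proof}
Write $H=\beta\theta^2/2+\gamma\theta^3+O(\theta^4)$. The segment from $\beta\theta^2/2$ to $H(\theta)$ has real part at least $\alpha\theta^2$. Taylor's formula along this segment gives
\[
 ge^{-kH}=e^{-k\beta\theta^2/2}\big(g(0)+g'(0)\theta-g(0)\gamma k\theta^3\big)
 +O\big((\theta^2+k\theta^4+k^2\theta^6)e^{-k\alpha\theta^2}\big).
\]
The odd terms integrate to zero. The error term and the Gaussian tails beyond $\pm\pi$ contribute $O(k^{-3/2})$.
\end{proof}

\section{Main Results}\label{sec:results}

The theorems are numbered as in \cite{KPS}. Theorem \ref{thm:small} supplies a constant $\eps_0\in(0,1)$ and a function $\psi$ with $\psi(t_c\pm\eps)=\Theta(\eps^2)$. In Theorems \ref{thm:sub} and \ref{thm:super} we fix $0<\eps<\eps_0$ and put
\[
 k_n(t)=\frac{\log n-\frac52\log\log n}{\psi(t)}.
\]
The constants implied by $\Theta(\cdot)$ do not depend on $\eps$.

\subsection{Critical Point}

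For the Erd\H{o}s--R\'enyi process one takes $a=0$ and $b=1$, and $s(t)=1/(1-t)$ blows up when the giant appears. The same holds for the Bohman--Frieze process, with $t_c\approx1.176$ \cite{BK,SW}. This fact also follows from the next two theorems.

\subsection{Barely Subcritical Regime}

At time $1-\eps$ the components of the Erd\H{o}s--R\'enyi process are whp simple, and the largest has size $\Theta(\eps^{-2}\log n)$. For the Bohman--Frieze process the lower bound is stated in \cite{KPS}. The upper bound was conjectured there and proved by Sen \cite{Sen}, and the sharp form below is due to Riordan and Warnke \cite{RW}.

\begin{thm}\label{thm:sub}
Let $t=t_c-\eps$. Then $|C_1(t)|=k_n(t)+O_p(1)$, so whp $|C_1(t)|=\Theta(\eps^{-2}\log n)$. Whp $G(t)$ has no complex component. As $n\to\infty$ and then $\eps\to0$, the mean number of unicyclic components is $\sim\frac12\log\frac1\eps$, and $G(t)$ is a forest with probability $\sim\kappa\sqrt\eps$, where $\kappa$ is the constant in \eqref{eq:kappa}.
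\end{thm}

The last assertion appears in \cite{KPS} without $\kappa$. The factor is needed, since we will see that $\kappa>1$.

\subsection{Barely Supercritical Regime}

Outside its giant, the Erd\H{o}s--R\'enyi graph at time $1+\eps$ resembles the graph at time $1-\eps$. The analogous statement for the Bohman--Frieze process is Theorem 2 of \cite{KPS}. The sharp size is due to Kang and Riordan \cite{KR}, who also find the distribution of the $O_p(1)$ term.

\begin{thm}\label{thm:super}
Let $t=t_c+\eps$. Then $|C_2(t)|=k_n(t)+O_p(1)$, so whp $|C_2(t)|=\Theta(\eps^{-2}\log n)$. Whp $C_1(t)$ has linear size and no other component is complex.
\end{thm}

\subsection{Vertices in Small Components}

Both theorems rest on the following statement about the system \eqref{eq:ode}. It is Theorem 3 of \cite{KPS}, in the uniform and analytic form that is proved in \cite{RW} and used in \cite{KR}.

\begin{thm}\label{thm:small}
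There are $\eps_0\in(0,1)$ and real-analytic functions $A,\psi$ on $I=[t_c-\eps_0,t_c+\eps_0]$, with $A>0$, $\psi''>0$ and $\psi(t_c)=\psi'(t_c)=0$, such that
\[
 x_k(t)=A(t)\,k^{-3/2}e^{-\psi(t)k}\,(1+O(1/k))
\]
uniformly in $k\ge1$ and $t\in I$. In particular, for either sign,
\[
 x_k(t_c\pm\eps)=C(\eps)\,k^{-3/2}e^{-D(\eps)\eps^2k}\,(1+O(1/k)),
\]
with $C(\eps)=A(t_c)+O(\eps)$ and $D(\eps)=\frac12\psi''(t_c)+O(\eps)$.
\end{thm}

We also need three known facts about the $x_k$ (see \cite{JS,KPS,SW}), which we derive from the equations along the way.

\begin{prop}\label{prop:mass}
The solution of \eqref{eq:ode} has the following properties.
\begin{enumerate}
\item[(i)] $\sum_kx_k(t)\le1$ for all $t\ge0$.
\item[(ii)] For each $\tau<t_c$ there is $R>1$ with $x_k(t)=O(R^{-k})$ uniformly on $[0,\tau]$. For $t<t_c$ we have $\sum_kx_k(t)=1$ and $\sum_kkx_k(t)=s(t)$.
\item[(iii)] $\sum_kx_k(t)<1$ for $t_c<t<t_c+\eps_0$.
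\end{enumerate}
\end{prop}

Section \ref{sec:count} transfers these statements to the random graph, and Sections \ref{sec:sub} and \ref{sec:super} deduce Theorems \ref{thm:sub} and \ref{thm:super}. Theorem \ref{thm:small} and Proposition \ref{prop:mass} are proved in Section \ref{sec:ode}, which uses nothing from Sections \ref{sec:count}--\ref{sec:super}.

\section{Counting Small Components}\label{sec:count}

\subsection{Prescribed Components}

Let $\Pi$ be a partition of a set $W$ of $k$ vertices into $k-r$ blocks. Let $p_\Pi(t)$ be the probability that every block is the vertex set of a component of $G(t)$, and put
\[
 f_\Pi(t)=\prod_{B\in\Pi}(|B|-1)!\,x_{|B|}(t).
\]
Following \cite{KR}, we estimate $p_\Pi$ by summing over the ways in which the components can form.

\begin{lem}\label{lem:count}
Uniformly in $k\le2L$, in $\Pi$ and in $0\le t\le T$,
\[
 (1-o(1))f_\Pi(t-\eta)-e^{-n^{1/4}}\le n^rp_\Pi(t)\le(1+o(1))f_\Pi(t+\eta)+e^{-n^{1/4}},
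\]
where the lower bound is asserted for $t\ge\eta$.
\end{lem}

\begin{proof}
We write $f_\Pi$ as an integral and $n^rp_\Pi$ as an approximate Riemann sum for it.

\emph{The integral.} Let $\iota(\Pi)$ be the number of singleton blocks. Write $\Pi'\to\Pi$ if $\Pi$ arises from $\Pi'$ by merging two blocks $B,B'$, and put
\[
 \lambda_\Pi=kb+\iota(\Pi)x_1,\qquad w_{\Pi'\Pi}=|B||B'|\big(b+\one_{|B|=|B'|=1}\big).
\]
By \eqref{eq:ode}, the product rule and the identity $\binom lj j(l-j)(j-1)!(l-j-1)!=l!$,
\[
 f_\Pi'=-\lambda_\Pi f_\Pi+\sum_{\Pi'\to\Pi}w_{\Pi'\Pi}f_{\Pi'}.
\]
Also $f_\Pi(0)$ is $1$ for the partition $\Pi_0$ into singletons, and $0$ otherwise. Solving these linear equations in turn gives
\begin{equation}\label{eq:integral}
 f_\Pi(t)=\sum_{\Pi_0\to\dots\to\Pi_r=\Pi}\ \int_{0<v_1<\dots<v_r<t}e^{-\Lambda(\mathbf v,t)}\prod_{i=1}^rw_i(v_i)\,d\mathbf v .
\end{equation}
Here $w_i=w_{\Pi_{i-1}\Pi_i}$ and $\Lambda(\mathbf v,t)=\sum_{i=0}^r\int_{v_i}^{v_{i+1}}\lambda_{\Pi_i}$, with $v_0=0$ and $v_{r+1}=t$.

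\emph{The sum.} If the blocks of $\Pi$ are components of $G(t)$, then $W$ is a union of components at all earlier times. So this event is a disjoint union of \emph{histories}. A history specifies a chain $\Pi_0\to\dots\to\Pi_r=\Pi$ of partitions of $W$ into components, and the steps $1\le m_1<\dots<m_r\le tn/2$ at which the merges occur. Fix a history, put $u_i=2m_i/n$, and let $\mathcal E_j$ be the event that the first $j$ steps agree with it.

Suppose that $\mathcal E_j$ holds with current partition $\Pi'$, and that $|X_1(t_j)/n-x_1(t_j)|\le\eta^2$. If step $j+1$ is not a merge, the new edge must avoid the pairs that meet $W$ and do not lie inside a block. There are $kn+O(k^2)$ of these, and $\iota(\Pi')X_1(t_j)+O(k^2)$ of them have both ends isolated. By \eqref{eq:edge}, the conditional probability of $\mathcal E_{j+1}$ is
\[
 1-\frac2n\big(\lambda_{\Pi'}(t_j)+O(k\eta^2)\big).
\]
If $j+1=m_i$ and the blocks to be merged are $B,B'$, the conditional probability is $2\tilde w_i/n^2$, where
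\[
 \tilde w_i=w_i(u_i)+O(|B||B'|\eta^2).
\]
By \eqref{eq:conc}, it follows that $\Pr[\mathcal E_{j+1}]=\rho_j\Pr[\mathcal E_j]+O(e^{-n^{1/3}})$ for a number $\rho_j\in[0,1]$ of the corresponding form. Hence $n^r$ times the probability of the history is
\begin{equation}\label{eq:history}
 (2/n)^r\,e^{-\Lambda(\mathbf u,t)+O(k\eta^2)}\prod_{i=1}^r\tilde w_i
\end{equation}
plus an error $O(n^{r+1}e^{-n^{1/3}})$. There are at most $(k^2Tn)^k=e^{O(\log^3n)}$ histories, so these errors total less than $e^{-n^{1/4}}$.

\emph{The comparison.} Since $b(0)=0$, the relative error in $\tilde w_i$ may be large near time $0$. A shift in time takes care of this. As $b$ is increasing and $b(\eta/2)\ge\eta/2$,
\begin{align*}
 \tilde w_i&\le(1+O(\eta))\,w_i(v)\quad\text{if } v\ge u_i+\eta/2,\\
 \tilde w_i&\ge(1-O(\eta))\,w_i(v)\quad\text{if } 0\le v\le u_i-\eta/2.
\end{align*}
Moreover $r\eta=o(1)$, and moving each argument of $\Lambda$ by at most $\eta$ changes it by $O(k^2\eta)=o(1)$.

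Fix a chain. The cubes $\prod_i(u_i+\eta-2/n,\,u_i+\eta)$ of its histories are disjoint and lie in the domain of integration for $f_\Pi(t+\eta)$. Each term \eqref{eq:history} is at most $1+o(1)$ times the integral over its cube. This gives the upper bound.

For the lower bound, assign to each $\mathbf v$ in the domain for $f_\Pi(t-\eta)$ the history with $m_i=\lfloor(v_i+\eta/2)n/2\rfloor+i$. Then $\eta/2\le u_i-v_i\le\eta$. The points assigned to one history have volume at most $(2/n)^r$, so \eqref{eq:history} is at least $1-o(1)$ times the integral over them.
\end{proof}

\subsection{Size of Small Components}

Sum Lemma \ref{lem:count} over the $\binom nk\sim n^k/k!$ choices of one block of size $k\le2L$, and over the ordered pairs of disjoint blocks of size $k\le L$. Up to factors $1+o(1)$ and additive errors $n^2e^{-n^{1/4}}$, we find that
\begin{equation}\label{eq:moments}
\begin{aligned}
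 \E N_k(t)&\text{ is bounded below and above by } nx_k(t\mp\eta)/k,\\
 \E [N_k(t)(N_k(t)-1)]&\text{ is bounded below and above by } (nx_k(t\mp\eta)/k)^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:gap}
Let $J=[t',t'']$ be a fixed interval in $[0,t_c)$ or in $(t_c,t_c+\eps_0)$.
\begin{enumerate}
\item[(i)] For some $\alpha>0$, $\E N_k(t)=O(ne^{-\alpha k})$ uniformly in $t\in J$ and $k\le2L$.
\item[(ii)] With probability $1-O(n^{-2})$, every large component of $G(t'')$ contains a large component of $G(t')$.
\item[(iii)] For each positive $t\in J$, $\sum_{k<L}k\,\E|X_k(t)/n-x_k(t)|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:moments} together with Proposition \ref{prop:mass}(ii) or Theorem \ref{thm:small}. If the event in (ii) fails, then at some intermediate step two small components merge into one with size in $[L,2L]$. By (i) this has probability $O(n^2e^{-\alpha L})=O(n^{-2})$. For fixed $k$, \eqref{eq:moments} shows that $X_k(t)/n\to x_k(t)$ in mean square. Part (iii) follows by (i) and dominated convergence.
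\end{proof}

\begin{lem}\label{lem:largest}
Let $t=t_c\pm\eps$ with $0<\eps<\eps_0$ fixed. The largest small component of $G(t)$ has size $k_n(t)+O_p(1)$.
\end{lem}

\begin{proof}
Write $k_n=k_n(t)$ and let $k_n/2\le k\le L$. Since $k\to\infty$ and $k\eta\to0$, Theorem \ref{thm:small} gives $x_k(t\pm\eta)\sim A(t)k^{-3/2}e^{-\psi(t)k}$. This is $e^{-O(L)}$, so the additive errors in \eqref{eq:moments} are negligible. Thus, uniformly, $\E N_k\sim\nu_k$ and $\E[N_k(N_k-1)]\sim\nu_k^2$, where
\[
 \nu_k=A(t)\,nk^{-5/2}e^{-\psi(t)k}=A(t)\Big(\frac{\log n}k\Big)^{5/2}e^{-\psi(t)(k-k_n)}.
\]
Let $\omega\to\infty$ arbitrarily slowly. Then $\sum_{k\ge k_n+\omega}\nu_k\to0$, so whp no small component has size $k_n+\omega$ or more. For $k=\lfloor k_n-\omega\rfloor$ we have $\nu_k\to\infty$, so whp $N_k>0$ by Chebyshev's inequality.
\end{proof}

\subsection{Structure of Small Components}

The next argument is the one in \cite{KPS}.

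\begin{lem}\label{lem:simple}
Whp no small complex component appears up to time $T$.
\end{lem}

\begin{proof}
At each step, at most $nL$ pairs lie inside small components, and each is added with probability $O(n^{-2})$. The expected number of steps that add such a pair is $O(L)$, so whp there are at most $L^2$ of them. While this bound holds, at most $L^3$ vertices lie in small components containing a cycle. The first small complex component must be created by an edge between two of these vertices, which has total probability $O(n\cdot L^6/n^2)=o(1)$.
\end{proof}

\section{Subcritical Regime: Proof of Theorem \ref{thm:sub}}\label{sec:sub}

Let $t=t_c-\eps$. By Lemma \ref{lem:gap}(ii) with $J=[0,t]$, all components of $G(t)$ are small with probability $1-O(n^{-2})$. Lemma \ref{lem:largest} now gives the size of $C_1(t)$, and Lemma \ref{lem:simple} excludes complex components.

We count cycles through the susceptibility, as in \cite{KPS}. Let $\Gamma$ be the number of steps up to time $t$ that add an edge inside a component. In $G(t_j)$ there are $\frac n2(S(t_j)-1-t_j)$ non-edges inside components, so step $j+1$ adds one with conditional probability
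\[
 h_j=\frac{n}{2M_j}(1-q_j)\big(S(t_j)-1-t_j\big).
\]
For $0<u\le t$, large components contribute $O(1/n)$ to $\E S(u)$. So Lemma \ref{lem:gap} and Proposition \ref{prop:mass}(ii) show that $\E|S(u)-s(u)|$ is uniformly bounded and tends to $0$. By \eqref{eq:conc} and bounded convergence, $\sum_jh_j$ converges in mean to
\[
 \mu=\frac12\int_0^tb(u)\big(s(u)-1-u\big)\,du .
\]
In particular $\E\Gamma\to\mu$. Also $\max_jh_j=O(L/n)$ whp.

We apply the Poisson limit theorem for adapted events \cite{Fre}: if the sum of their conditional probabilities tends in probability to a constant $\mu$, and the maximum tends in probability to $0$, then the number that occur converges in distribution to a Poisson variable with mean $\mu$. Thus $G(t)$ is a forest with probability $\Pr[\Gamma=0]\to e^{-\mu}$. The number of unicyclic components is at most $\Gamma$ and whp equals $\Gamma$, so by Fatou's lemma its mean also tends to $\mu$.

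By \eqref{eq:s}, $(1/s)'\to-b(t_c)$ at $t_c$, so $s(t_c-\eps)\sim1/(b(t_c)\eps)$. Substituting $bs=s'/s-a/s$ in the integral, we get $\mu=\frac12\log\frac1\eps-\log\kappa+o(1)$ as $\eps\to0$, where $\kappa>0$ is given by
\begin{equation}\label{eq:kappa}
 \kappa^2=b(t_c)\exp\int_0^{t_c}\Big(\frac{a(u)}{s(u)}+(1+u)b(u)\Big)du .
\end{equation}
This proves the theorem. Since $t_c\ge1$ and $b(u)\ge1-e^{-2u}$, we have $\kappa^2\ge(1-e^{-2})e^{1/2}>1$. \qed

\section{Supercritical Regime: Proof of Theorem \ref{thm:super}}\label{sec:super}

Let $t=t_c+\eps$ and $t'=t_c+\eps/2$. By Lemmas \ref{lem:largest} and \ref{lem:simple}, it is enough to show that whp $G(t)$ has exactly one large component, and that this has linear size. We use the sprinkling argument of Erd\H{o}s and R\'enyi \cite{ER}.

By Proposition \ref{prop:mass}(iii) and Lemma \ref{lem:gap}(iii), there is $y=y(\eps)\in(0,1)$ such that whp at least $yn$ vertices lie in large components of $G(t')$. Condition on such a graph. From then on $X_1\le(1-y)n$, so by \eqref{eq:edge}, for large $n$, each non-edge is added at each step with probability at least $2y/n^2$.

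Suppose that the large components of $G(t')$ do not all lie in one component of $G(t)$. Then they can be split into two non-empty classes with no edge of $G(t)$ between them. Say the class with fewer vertices has $i$ components. There are at most $n^i$ such splits, and each has at least $iL\cdot yn/2$ crossing pairs, all of which must be avoided for at least $\eps n/5$ steps. The total probability is at most
\[
 \sum_{i\ge1}n^i\exp(-i\eps y^2L/5)=o(1).
\]
So whp the large components of $G(t')$ lie in a single component of $G(t)$, of size at least $yn$. By Lemma \ref{lem:gap}(ii) with $J=[t',t]$, whp $G(t)$ has no other large component. \qed

\section{Vertices in Small Components: Proof of Theorem \ref{thm:small}}\label{sec:ode}

Let $P(t,z)=\sum_kx_k(t)z^k$. As observed in \cite{KPS}, the system \eqref{eq:ode} says, coefficient by coefficient, that
\begin{equation}\label{eq:pde}
 P_t=bz(P-1)P_z+az(z-1),\qquad P(0,z)=z .
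\end{equation}
A \emph{characteristic} is a real or complex solution $(Z(t),Y(t))$ of
\begin{equation}\label{eq:char}
 Z'=bZ(1-Y),\qquad Y'=aZ(Z-1).
\end{equation}
Wherever \eqref{eq:pde} holds as an identity of functions, $\Delta(t)=P(t,Z(t))-Y(t)$ satisfies the linear equation
\begin{equation}\label{eq:delta}
 \Delta'=bZP_z(t,Z)\,\Delta .
\end{equation}
So a characteristic that starts on the graph of $P$ stays on it. We first illustrate the plan in the case where \eqref{eq:char} can be solved.

\subsection{The Erd\H{o}s--R\'enyi Process}

When $a=0$ and $b=1$, the characteristic from $(\zeta,\zeta)$ is $Y=\zeta$, $Z=\zeta e^{t(1-\zeta)}$. Substituting $z=Z$ in Cauchy's formula, which is Lagrange inversion, gives
\[
 kx_k(t)=\frac1{2\pi\ii}\oint\frac{P_z\,dz}{z^k}=\frac1{2\pi\ii}\oint\frac{d\zeta}{Z^k}.
\]
At the critical time $t=1$ and for $\zeta=e^{\ii\theta}$ we have $\log|Z|=1-\cos\theta$. Thus the integrand has a single Gaussian peak, and Laplace's method applies. For the Bohman--Frieze process we have no formula for $Z$, but a lower bound of order $\theta^2$ on $\log|Z|$ will do.

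\subsection{The Bohman--Frieze Process}

\paragraph{Real Characteristics.}
The constant $(1,1)$ is a characteristic. Linearizing \eqref{eq:char} around it gives
\begin{equation}\label{eq:lin}
 U'=-bV,\qquad V'=aU .
\end{equation}
Let $U(0)=V(0)=1$. As long as $U>0$, we have $V\ge1$, and $V/U$ solves \eqref{eq:s}. Hence $s=V/U$ and
\begin{equation}\label{eq:UV}
 U>0\text{ on }[0,t_c),\qquad U(t_c)=0,\qquad U'(t_c)<0,\qquad V(t_c)>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mass}(i) and (ii)]
Let $Q=\sum_{k\le K}x_kz^k$ with $K\ge2$. Since all $x_k$ are non-negative, \eqref{eq:ode} gives $Q_t\le bz(Q-1)Q_z+az(z-1)$ for $z>0$. Along a characteristic with $Z(0)=Y(0)>0$, the coordinate $Z$ stays positive, so $\Delta=Q(t,Z)-Y$ satisfies $\Delta'\le bZQ_z\Delta$ and $\Delta(0)=0$. Thus $\Delta\le0$, and letting $K\to\infty$ we get
\[
 P(t,Z(t))\le Y(t).
\]
The constant characteristic gives (i). For small $h>0$, the characteristic from $(1+h,1+h)$ exists on $[0,\tau]$, and there $Z=1+hU+O(h^2)\ge R$ for some $R>1$. Hence $x_k(t)=O(R^{-k})$ on $[0,\tau]$.

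By \eqref{eq:ode} we then have $x_k'=O(k^2R^{-k})$, so we may differentiate termwise and \eqref{eq:pde} holds for $t\le\tau$ and $|z|<R$. Applying \eqref{eq:delta} to the constant characteristic gives $P(t,1)=1$. Differentiating \eqref{eq:pde} in $z$ at $z=1$ then shows that $P_z(t,1)$ solves \eqref{eq:s}.
\end{proof}

In the same way, (i) shows that \eqref{eq:pde} holds for $|z|<1$ at all times.

\paragraph{Characteristics from the Unit Circle.}
Put $\xi=x_1(t_c)$ and $\sigma=t_c-\xi/24$. From now on $(Z(t,\zeta),Y(t,\zeta))$ is the characteristic with
\[
 Z(\sigma,\zeta)=\zeta,\qquad Y(\sigma,\zeta)=P(\sigma,\zeta).
\]
If $|\zeta|\le1$, both coordinates start in the closed unit disk, and their speeds are at most $6$ while $|Z|,|Y|\le2$. So the characteristic exists, with $|Z|,|Y|\le2$, on the interval $[\sigma,\sigma+\frac16]$, which has $t_c$ in its interior.

The coefficients $a,b$ are analytic, and $P(\sigma,\cdot)$ has radius of convergence greater than $1$. By compactness and analytic dependence on initial values, there is $R_0>1$ such that $Z$ and $Y$ are analytic in $(t,\zeta)$ for $t\in[\sigma,\sigma+\frac16]$ and $|\zeta|<R_0$. They are real for real $\zeta$. By \eqref{eq:char},
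\begin{equation}\label{eq:Z}
 Z(t,\zeta)=\zeta\exp\int_\sigma^tb(v)\big(1-Y(v,\zeta)\big)\,dv .
\end{equation}
The next lemma is the main step of the proof.

\begin{lem}\label{lem:out}
There is $c_0>0$ such that $\log|Z(t_c,e^{\ii\theta})|\ge c_0\theta^2$ for $|\theta|\le\pi$.
\end{lem}

\begin{proof}
Let $\delta=1-\Re Y(\sigma,e^{\ii\theta})$. The $x_k(\sigma)$ form a probability distribution, so
\[
 \delta=\sum_kx_k(\sigma)(1-\cos k\theta)\ge\xi(1-\cos\theta).
\]
We claim that $1-\Re Y\ge\delta/2$ throughout $[\sigma,t_c]$. By \eqref{eq:Z} this gives $\log|Z(t_c,e^{\ii\theta})|\ge\frac\delta2\int_\sigma^{t_c}b$, and the lemma follows.

Put $p=Z-1$ and $q=Y-1$, so that $p'=-b(q+pq)$ and $q'=a(p+p^2)$. Let
\[
 F=|p|^2+|q|^2+|\Re p|+|\Re q| .
\]
Every $z$ with $|z|\le1$ satisfies $|z-1|^2\le2(1-\Re z)$. Therefore
\[
 F(\sigma)\le3(1-\cos\theta)+3\delta\le6\delta/\xi .
\]
The equations show that $|\Re p'|\le F$ and $|\Re q'|\le F$. As $|1+p|\le2$, the derivatives of $|p|^2$ and $|q|^2$ are each at most $4|p||q|\le2F$. Hence $F(t)\le F(\sigma)+6\int_\sigma^tF$, and Gronwall's inequality gives $F\le e^{1/4}F(\sigma)\le12\delta/\xi$ on $[\sigma,t_c]$. This interval has length $\xi/24$, so $\Re q$ changes on it by at most $\delta/2$, as claimed.
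\end{proof}

\paragraph{Lagrange Inversion.}
Let $t\in[\sigma,\sigma+\frac16]$. For small $|\zeta|$, \eqref{eq:Z} keeps $Z$ in the open unit disk, so $Y(t,\zeta)=P(t,Z(t,\zeta))$ by \eqref{eq:delta}. Also by \eqref{eq:Z}, the only zero of $Z(t,\cdot)$ in $|\zeta|<R_0$ is a simple zero at the origin. Changing variables in the residue, we get
\[
 kx_k(t)=\operatorname*{Res}_{z=0}\frac{P_z(t,z)}{z^k}=\frac1{2\pi\ii}\oint\frac{Y_\zeta(t,\zeta)}{Z(t,\zeta)^k}\,d\zeta ,
\]
where the contour is any circle about $0$ of radius less than $R_0$. The identity $Y=P(t,Z)$ is needed only near the origin, and not on this circle. Now set $\zeta=e^u$ and
\[
 \Phi(t,u)=u+\int_\sigma^tb(v)\big(1-Y(v,e^u)\big)\,dv,\qquad g(t,u)=e^uY_\zeta(t,e^u),
\]
so that $Z=e^\Phi$. For every real $u<\log R_0$,
\begin{equation}\label{eq:contour}
 kx_k(t)=\frac1{2\pi}\int_{-\pi}^\pi g(t,u+\ii\theta)\,e^{-k\Phi(t,u+\ii\theta)}\,d\theta .
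\end{equation}

\paragraph{The Saddle Point.}
The characteristic with $\zeta=1$ is the constant one. Along it, $(Z_\zeta,Y_\zeta)$ solves \eqref{eq:lin} and equals $(1,s(\sigma))$ at time $\sigma$, so it is $(U,V)/U(\sigma)$. Therefore
\[
 \Phi(t,0)=0,\qquad\Phi_u(t,0)=\frac{U(t)}{U(\sigma)},\qquad g(t,0)=\frac{V(t)}{U(\sigma)} .
\]
Lemma \ref{lem:out} says that $\Re\Phi(t_c,\ii\theta)\ge c_0\theta^2$. Together with \eqref{eq:UV}, this shows that at the point $(t_c,0)$,
\[
 \Phi=\Phi_t=\Phi_{tt}=\Phi_u=0,\qquad\Phi_{tu}<0,\qquad\Phi_{uu}\le-2c_0,\qquad g>0 .
\]
By the implicit function theorem there is a real-analytic function $u(t)$ near $t_c$ with $u(t_c)=0$ and $\Phi_u(t,u(t))=0$. Define
\[
 \psi(t)=\Phi(t,u(t)),\qquad\beta(t)=-\Phi_{uu}(t,u(t)),\qquad A(t)=\frac{g(t,u(t))}{\sqrt{2\pi\beta(t)}} .
\]
These functions are analytic near $t_c$, and $A(t_c)>0$. We have $\psi'(t)=\Phi_t(t,u(t))$ and $u'=-\Phi_{tu}/\Phi_{uu}$, so
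\[
 \psi(t_c)=\psi'(t_c)=0,\qquad\psi''(t_c)=\Phi_{tu}(t_c,0)^2/\beta(t_c)>0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $H_t(\theta)=\Phi(t,u(t)+\ii\theta)-\psi(t)$. Then $H_t(0)=H_t'(0)=0$ and $H_t''(0)=\beta(t)$. The function
\[
 H_t(\theta)/\theta^2=\int_0^1(1-y)H_t''(y\theta)\,dy
\]
is continuous in $(t,\theta)$. At $t=t_c$ its real part is at least $c_0$ on $[-\pi,\pi]$, by Lemma \ref{lem:out}. Choose $\eps_0$ so small that for all $t\in I$ its real part is at least $c_0/2$ on $[-\pi,\pi]$, and $A(t),\psi''(t)>0$. Take $u=u(t)$ in \eqref{eq:contour} and apply Lemma \ref{lem:laplace}. Uniformly in $t\in I$,
\[
 kx_k(t)=e^{-k\psi(t)}\big(A(t)k^{-1/2}+O(k^{-3/2})\big).
\]
This is the first formula of the theorem. The second follows with $C(\eps)=A(t_c\pm\eps)$ and $D(\eps)=\psi(t_c\pm\eps)/\eps^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}(iii)]
On $(t_c,t_c+\eps_0)$, Theorem \ref{thm:small} shows that $x_k(t)$ decays exponentially in $k$, locally uniformly in $t$. So \eqref{eq:pde} holds there near $z=1$. If $P(t,1)=1$ at one time in this interval, then by \eqref{eq:delta} it holds at all of them. In that case $P_z(t,1)$ has derivative $a+bP_z(t,1)^2>0$, so it stays bounded as $t\downarrow t_c$. Fatou's lemma gives $\sum_kkx_k(t_c)<\infty$, which contradicts $kx_k(t_c)\sim A(t_c)k^{-1/2}$.
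\end{proof}

\end{document}
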